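\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{fact}[subsection]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\cL}{\mathcal L}
\newcommand{\bH}{\mathbf H}
\newcommand{\bU}{\mathbf U}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Spin}{\operatorname{Spin}}
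\newcommand{\DI}{\operatorname{DI}}
\begin{document}
\title{Loop structures on finite complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the fiber of the loop functor over a simply-connected finite
complex $X$. An algorithm decides whether $X$ is a loop space, and which
partial deloopings can be completed. The deloopings are the orbits of
arithmetic groups acting on profinite sets with finite stabilizers. It
follows that they have complete numerical invariants only when $X$ is
rationally $S^{3}$ or $\SU(3)$, and that infinitely many different degrees of
difficulty occur in classifying them.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{Bl2}, Blanc studies the fibers of functors between homotopy
categories by lifting objects one Postnikov section at a time. Among his
motivating examples is the loop functor, although his obstruction theory does
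not apply to it. For a space $X$ there are three things to find out:

\begin{enumerate}
\renewcommand{\labelenumi}{\alph{enumi})}
\item Does $X$ have a \emph{delooping}, that is, a connected space $B$ with
$\Omega B\simeq X$?
\item Which deloopings of a Postnikov section of $X$ come from deloopings of
$X$ itself?
\item What kind of invariant is needed to tell two deloopings apart?
\end{enumerate}

An obstruction theory does not settle these questions. It gives infinitely
many conditions, each depending on the earlier choices, and it does not say
when two infinite sequences of choices produce the same space. Our aim is to
answer all three when $X$ is a simply-connected finite complex. For the first
two we have:

\begin{thA}
There is an algorithm which, given a simply-connected finite simplicial
complex $X$, decides whether $X$ is homotopy equivalent to a loop space. It
also decides, for each finite sequence of $k$-invariants, whether that
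sequence begins the Postnikov system of a delooping of $X$. If $X$ is a loop
space, it computes the $k$-invariants of a delooping.
\end{thA}

See Theorem \ref{talg}. Counting deloopings does not answer (c), since even
$S^{3}$ has continuum many. However, their sequences of $k$-invariants form a
compact metrizable space $\cL(X)$. We can therefore compare the relation of
homotopy equivalence on $\cL(X)$ with other classification problems, by means
of Borel reductions (\S\ref{sborel}). Set
$$
\mu(X):=\max_{n}\ \dim\,(\pi_{n}X\otimes\bQ).
$$

\begin{thB}
Let $X$ and $Y$ be non-contractible simply-connected finite complexes which
are loop spaces.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item The deloopings of $X$ have a complete real-valued Borel invariant if and
only if $X$ has the rational cohomology of $S^{3}$ or of $\SU(3)$.
\item In every other case with $\mu(X)=1$, classifying them is exactly as hard
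as classifying binary sequences up to eventual equality.
\item If the classification of the deloopings of $X$ is Borel reducible to
that of the deloopings of $Y$, then $\mu(X)\leq\mu(Y)$.
\end{enumerate}
\end{thB}

See Theorem \ref{tcomp}. It is deduced from a description of the deloopings as
orbits of arithmetic groups (Theorem \ref{torb}).

\subsection{Related work}

\begin{enumerate}
\renewcommand{\labelenumi}{\alph{enumi})}
\item Stasheff characterized loop spaces by an infinite sequence of
$A_{n}$-structures \cite{St}, and Blanc did so by an infinite sequence of
higher homotopy operations \cite{Bl1}. No fixed $n$ suffices for all finite
complexes, by the examples of Zabrodsky \cite{Za}.
\item Dwyer and Wilkerson introduced $p$-compact groups in \cite{DW2}, and
these were classified in \cite{AGMV,AG}. That finite loop spaces can be
assembled from $p$-compact groups is well known; see \cite[\S 3]{Gr}.
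Proposition \ref{plg} is the form of this principle that we need. Our
contribution to Theorem A is to make it effective. The main difficulty is that
several of the exotic $p$-compact groups are themselves constructed by
obstruction theory.
\item Homotopy groups and homotopy equivalence are computable for
simply-connected finite complexes \cite{Bn,NW,Si}, whereas the extension
problem for maps between them is undecidable \cite{CK2}.
\item Rector found uncountably many loop structures on $S^{3}$ \cite{Re}, and
M\o ller showed that the genus of $BG$ is uncountable for every non-abelian
compact connected Lie group $G$ \cite{Mo}. Using Wilkerson's work \cite{W2},
McGibbon and M\o ller determined when $BG$ is characterized by its Postnikov
sections \cite{MM}. The special role of $\SU(2)$ and $\SU(3)$ already appears
there, and this is the closest antecedent of Theorem B.
\item The use of cocycle superrigidity to separate classification problems is
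due to Adams and Kechris \cite{AK}, and was developed by Thomas \cite{Th}. The
proof of Theorem B(iii) follows their method, using a theorem of Ioana
\cite{Io}.
\end{enumerate}

\begin{remark}
Of the realization problems listed in \cite{Bl2} we treat only that of loop
structures, and only for finite complexes. Theorem A depends on the
classification of $p$-compact groups, and we obtain no bound on the running
time of the algorithm.
\end{remark}

\subsection{Notation and conventions}

Spaces have the homotopy type of CW complexes, and fibers, pullbacks and
limits of spaces are homotopy limits. We write $P_{n}Y$ for the $n$-th
Postnikov section of $Y$, $Y_{p}$ for its $p$-completion, and $\Aut(Y)$ for
the group of homotopy classes of its self-equivalences. A map is
\emph{$n$-connected} if it is bijective on $\pi_{i}$ for $i<n$ and onto on
$\pi_{n}$. It is a \emph{$p$-equivalence} if it induces an isomorphism in mod
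$p$ homology.

We call a space \emph{even} if it is $2$-connected, its homotopy groups are
finitely generated, and those of odd degree are finite. An even space is
rationally a product of Eilenberg-Mac~Lane spaces, and its rational cohomology
is polynomial on generators of even degree.

\subsection{Organization}

Section \ref{ctree} arranges the partial deloopings of $X$ in a finitely
branching tree. Section \ref{clocal} gives a prime-by-prime criterion for a
vertex to lie on an infinite path, and Section \ref{calg} turns this into an
algorithm. The arithmetic groups appear in Section \ref{corb}, and Theorem B
is proved in Section \ref{ccomp}. Section \ref{cex} contains examples.

\section{The tree of partial deloopings}
\label{ctree}

\subsection{The type}
\label{stype}

Let $X$ be a simply-connected finite complex of dimension at most $D$, where
$D\geq 3$. If $X$ is a loop space then, by Hopf's theorem, $H^{*}(X;\bQ)$ is
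an exterior algebra on generators of degrees $2d_{1}-1,\dotsc,2d_{r}-1$, with
all $d_{i}\geq 2$. This condition can be checked by linear algebra, and we
assume it from now on. We call $\mathbf d=(d_{1},\dotsc,d_{r})$ the
\emph{type} of $X$, and put
$$
M:=\prod_{i}d_{i},\qquad E:=\prod_{i}K(\bZ,2d_{i}),\qquad
\pi_{n}:=\pi_{n-1}X.
$$
Note that $\sum_{i}(2d_{i}-1)\leq D$, and that $\pi_{n}$ is finite unless $n$
is one of the $2d_{i}$.

\begin{defn}\label{dstage}
An \emph{$n$-stage} is a sequence $(k_{3},\dotsc,k_{n})$ with
$k_{j}\in H^{j+1}(B_{j-1};\pi_{j})$, where $B_{2}$ is a point and $B_{j}$ is
the fiber of $k_{j}$. We often denote it simply by $B_{n}$. It is
\emph{admissible} if $\Omega B_{n}\simeq P_{n-1}X$.

The admissible stages form a tree under truncation. We write $\cL(X)$ for its
space of infinite paths, and call a stage \emph{extendable} if it lies on such
a path.
\end{defn}

Each $B_{j-1}$ is even. If $j$ is odd then $\pi_{j}$ is finite, and if $j$ is
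even then $H^{j+1}(B_{j-1};\bQ)=0$. In both cases $H^{j+1}(B_{j-1};\pi_{j})$
is finite. So the tree is finitely branching, and $\cL(X)$ is compact and
metrizable.

\begin{lemma}\label{lfin}
If $Z$ is simply-connected, $H_{i}(Z)=0$ for $i>D$, and
$P_{D+1}Z\simeq P_{D+1}X$, then $Z\simeq X$.
\end{lemma}

\begin{proof}
Since $\dim X\leq D$, the map $X\to P_{D+1}Z$ lifts to $Z$. The lift is
$(D+1)$-connected, so it is a homology isomorphism in degrees $\leq D$, and
hence in all degrees.
\end{proof}

\begin{prop}\label{ptree}
The limits of the paths in $\cL(X)$ are exactly the deloopings of $X$. An
admissible stage is extendable if and only if it has admissible extensions of
every length.
\end{prop}

\begin{proof}
A Postnikov system of a delooping is a path. Conversely, if $B$ is the limit
of a path, then $\Omega B$ and $X$ have the same Postnikov sections. They
therefore have the same homology, and Lemma \ref{lfin} applies. The second
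statement is K\"onig's lemma.
\end{proof}

\section{A local criterion}
\label{clocal}

A \emph{$p$-compact group} is a loop space $G=\Omega BG$ such that $BG$ is
$p$-complete and $H^{*}(G;\bF_{p})$ is finite. If $G$ is connected, its type
is defined as in \S\ref{stype}, using $H^{*}(G;\bZ_{p})\otimes\bQ$. For a
$\bZ_{p}$-lattice $L$, we write $\bZ_{p}[L]$ and $\bQ_{p}[L]$ for the rings of
polynomial functions on $L$, with linear forms in degree $2$. We shall use the
following results; \cite{Gr} is a survey.

\begin{fact}[{\cite{DW2,Bd}}]\label{fdw}
Let $G$ be a connected $p$-compact group of type $\mathbf d$. Then
$H_{j}(G;\bF_{p})=0$ for $j>\sum_{i}(2d_{i}-1)$. There is a maximal torus
$K(L,2)\to BG$, whose Weyl group $W\subseteq\GL(L)$ is a finite reflection
group with degrees $\mathbf d$, and thus of order $M$. Restriction gives
$$
H^{*}(BG;\bZ_{p})\otimes\bQ\cong\bQ_{p}[L]^{W}.
$$
Every self-equivalence of $BG$ is covered by an automorphism of $L$ which
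normalizes $W$.
\end{fact}

\begin{fact}[{\cite{CE}}]\label{fce}
The finite reflection groups over $\bQ_{p}$ are the complex reflection groups
whose character field embeds in $\bQ_{p}$. An irreducible one is called
\emph{exotic} if its character field is not $\bQ$; the others are Weyl groups
of simple Lie groups. For $p=2$ the only exotic group has degrees $(4,6,14)$,
and for $p=3$ the only one has degrees $(6,8)$.
\end{fact}

\begin{fact}[{\cite{CE,DW1,AGMV,AG}}]\label{fclass}
\mbox{}
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item A simply-connected $p$-compact group is a product of \emph{simple} ones.
These are the $p$-completions of the simple simply-connected compact Lie
groups, together with one \emph{exotic} $p$-compact group for each exotic
reflection group over $\bQ_{p}$.
\item If $p\nmid|W|$, or if $p$ is odd and $G$ is exotic, then
$H^{*}(BG;\bZ_{p})\cong\bZ_{p}[L]^{W}$, and this is a polynomial ring.
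\item The exotic $2$-compact group is $\DI(4)$, and $H^{*}(B\DI(4);\bF_{2})$
is the Dickson algebra $\bF_{2}[c_{8},c_{12},c_{14},c_{15}]$.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Thm.\ 4.3]{Gr}}]\label{funique}
Up to $p$-completion, at most one homotopy type has a given finitely generated
polynomial algebra, with a given action of the Steenrod algebra, as its mod
$p$ cohomology.
\end{fact}

\begin{lemma}\label{llarge}
If $p>D$ and $G$ is a simply-connected $p$-compact group of type $\mathbf d$,
there is a map $BG\to E_{p}$ which is an isomorphism on $\pi_{i}$ for
$i\leq 2p$.
\end{lemma}

\begin{proof}
Since $p\nmid M$, the ring $H^{*}(BG;\bZ_{p})$ is polynomial on classes of
degrees $2d_{i}$, and these classes define the map. As all $2d_{i}\geq 4$,
the ring $H^{*}(E;\bF_{p})$ is polynomial on the fundamental classes in
degrees $\leq 2p+1$. So the map is a mod $p$ homology isomorphism in these
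degrees. Both spaces are simply-connected and $p$-complete, so it is
$(2p+1)$-connected.
\end{proof}

\begin{defn}
An $n$-stage $B_{n}$ is \emph{realizable at $p$} if
$(B_{n})_{p}\simeq P_{n}BG$ for some simply-connected $p$-compact group $G$ of
type $\mathbf d$.
\end{defn}

\begin{prop}\label{plg}
For $n\geq D+2$, an admissible $n$-stage is extendable if and only if it is
realizable at every prime.
\end{prop}

\begin{proof}
If $B$ is a delooping of $X$, then $B_{p}$ is the classifying space of a
simply-connected $p$-compact group of type $\mathbf d$. So the condition is
necessary.

Conversely, choose for each $p$ a group $G^{(p)}$ of type $\mathbf d$ and an
equivalence $P_{n}BG^{(p)}\simeq(B_{n})_{p}$. Let $B$ be the pullback of
$$
B_{n}\longrightarrow\prod_{p}(B_{n})_{p}\longleftarrow\prod_{p}BG^{(p)}.
$$
The fiber of $B\to B_{n}$ is $F=\prod_{p}F^{(p)}$, where $F^{(p)}$ is the
$n$-connected cover of $BG^{(p)}$. Since $n>2d_{j}$ for all $j$, each
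$\pi_{i}F^{(p)}$ is a finite $p$-group. For fixed $i$ it vanishes for almost
all $p$, by Lemma \ref{llarge}. Thus $F$ has finite homotopy groups, $B$ is
even, and $P_{n}B\simeq B_{n}$.

The projection $B\to BG^{(p)}$ is a $p$-equivalence, since it is one on bases
and on fibers. By Fact \ref{fdw}, $H_{i}(\Omega B;\bF_{p})=0$ for all $i>D$
and all $p$. The groups $H_{i}(\Omega B)$ are finitely generated, so they
vanish for $i>D$. Since $P_{n-1}\Omega B\simeq P_{n-1}X$ and $n-1\geq D+1$,
Lemma \ref{lfin} gives $\Omega B\simeq X$. The remaining $k$-invariants of $B$
extend the given stage to a path.
\end{proof}

\section{Deciding extendability}
\label{calg}

A property is \emph{semi-decidable} if some algorithm halts exactly on the
inputs which have it. Proposition \ref{ptree} will show that failure to extend
is semi-decidable, and Proposition \ref{plg} will show that extendability is.

\subsection{Standard algorithms}
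\label{sstd}

We take the following for granted.

\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item The homology, cohomology rings and Steenrod operations of finite
simplicial complexes are computable, as are the maps induced on them. One can
enumerate the simply-connected finite complexes. By simplicial approximation,
one can also enumerate representatives of all homotopy classes of maps between
two of them.
\item Call a simply-connected space \emph{effective} if it is presented as a
finite tower of principal fibrations with fibers $K(\pi,j)$, $\pi$ finitely
generated, by computable cocycles. The homotopy groups of a simply-connected
finite complex are computable, and so are effective presentations of its
Postnikov sections. An effective space $Y$ has effective homology. In
particular its cohomology can be computed, with representing cocycles, and for
each $N$ one can find a simply-connected finite complex with an $N$-connected
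map to $Y$. Finite products of effective spaces are effective, and so is
$\Omega Y$ when $Y$ is a stage. See \cite{Bn,RS,CK1}.
\item It is decidable whether two simply-connected finite complexes are
homotopy equivalent \cite{NW}. We need this only for complexes which are
rationally products of odd spheres, a case also covered by \cite{Si}.
\end{enumerate}

The criterion of Proposition \ref{plg} involves equivalences between
$p$-completions. We first show that these have finite witnesses.

\begin{lemma}\label{lzig}
Let $Y$ and $Y'$ be even spaces with finitely many non-zero homotopy groups.
If $Y_{p}\simeq Y'_{p}$, there are $p$-equivalences $Y\leftarrow R\to Y'$ with
$R$ simply-connected and of finite type.
\end{lemma}

\begin{proof}
Choose a rational equivalence $Y'\to A=\prod_{j}K(\bZ,2a_{j})$, and let
$Y'':=A\times_{A_{p}}Y'_{p}$. Then $Y''$ is even, and $Y'\to Y''$ is a
$p$-equivalence. Moreover, $Y''\to A$ is a finite composite of principal
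fibrations whose fibers are Eilenberg-Mac~Lane spaces of finite $p$-groups.

Put $A(e):=\prod_{j}K(\bZ/p^{e},2a_{j})$, so that $H^{*}(A;\bF_{p})$ is the
colimit of the rings $H^{*}(A(e);\bF_{p})$. Suppose a fibration over $A$ is
pulled back from some $A(e)$. By the Serre spectral sequence, the cohomology
of its total space, with coefficients in a finite $p$-group, is then the
colimit of the cohomologies of the pullbacks over the $A(e')$, $e'\geq e$.
Induction up the tower now gives an $e$ and a fibration $\Phi\to A(e)$ with
$Y''\simeq A\times_{A(e)}\Phi$ over $A$. Setting
$\Phi':=A(e+1)\times_{A(e)}\Phi$, we have
$$
Y''\simeq A\times_{A(e+1)}\Phi'\qquad\text{and}\qquad
Y'_{p}\simeq A_{p}\times_{A(e+1)}\Phi'.
$$

Let $\varphi:Y\to Y'_{p}$ be a $p$-equivalence. Its component in
$[Y,A_{p}]=[Y,A]\otimes\bZ_{p}$ is congruent modulo $p^{e+1}$ to an element
of $[Y,A]$. Hence there is a map $\varphi':Y\to Y''$ which has the same
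composite to $\Phi'$ as $\varphi$, up to homotopy.

The fibers of $Y'_{p}\to\Phi'$ and of $Y'_{p}\to\Phi$ are both $A_{p}$, and
the map from the first to the second is multiplication by $p$. So the kernel
of $\pi_{*}Y'_{p}\to\pi_{*}\Phi'$ lies in $p\cdot\pi_{*}Y'_{p}$. Thus
$\varphi$ and $\varphi'$ induce homomorphisms $\pi_{*}Y_{p}\to\pi_{*}Y'_{p}$
which agree modulo $p$. By Nakayama's lemma the second is onto. Its source and
target are isomorphic finitely generated $\bZ_{p}$-modules, so it is an
isomorphism, and $\varphi'$ is a $p$-equivalence.

Take $R:=Y\times_{Y''}Y'$. This is simply-connected and of finite type, since
all three spaces are even. The fibers of its two projections have finite
homotopy groups of order prime to $p$.
\end{proof}

\begin{cor}\label{csemi}
For effective even spaces $Y,Y'$ and a prime $p$, the relation
$Y_{p}\simeq Y'_{p}$ is semi-decidable.
\end{cor}

\begin{proof}
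Choose $n$ so that both spaces have trivial homotopy above degree $n$, and
compute $(n+2)$-connected maps $K\to Y$ and $K'\to Y'$ from finite complexes.
Search for a simply-connected finite complex with maps to $K$ and to $K'$
which are mod $p$ homology isomorphisms in degrees $\leq n+1$. Such maps
become $(n+1)$-connected on $p$-completion, so if they exist then
$Y_{p}\simeq Y'_{p}$. Conversely, if $Y_{p}\simeq Y'_{p}$, a finite
$(n+2)$-skeleton of the space $R$ of Lemma \ref{lzig} maps to $K$ and $K'$ as
required.
\end{proof}

Next we compute the Postnikov sections of $p$-compact groups. For the exotic
ones we do not follow their constructions. We use only that they exist, and
that they are determined by their cohomology.

\begin{prop}\label{pmodel}
There is an algorithm which, given $p$, $n$, and a simple $p$-compact group
$G$ from the list in Fact \ref{fclass}(i), produces an effective even space
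$Y$ with $Y_{p}\simeq P_{n}BG$.
\end{prop}

\begin{proof}
Suppose first that $G$ is the completion of a compact Lie group $K$. We may
write $K$ explicitly as a real algebraic subgroup of some $U(\ell)$, defined
over $\bQ$. (Use Clifford algebras for the spin groups; the exceptional groups
are finite in number.) Let $V$ be the Stiefel manifold of unitary
$\ell$-frames in $\bC^{\ell+n}$, which is $2n$-connected. Finitely many
invariant polynomials with rational coefficients separate the $K$-orbits in
$V$. They can be found by search, since the theory of real closed fields is
decidable. They identify $V/K$ with a compact semialgebraic set, which can be
triangulated algorithmically \cite{BPR}. Take $Y:=P_{n}(V/K)$.

Now let $G$ be exotic, of type $(a_{1},\dotsc,a_{s})$, and put
$H:=H^{*}(BG;\bF_{p})$.

\medskip\noindent\emph{Step 1.} We claim that $H$ is computable as an algebra
over the Steenrod algebra, that the torsion of $H^{*}(BG;\bZ_{p})$ is killed
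by $p$, and that the quotient by this torsion is a polynomial ring.

Let $p$ be odd. The last two claims follow from Fact \ref{fclass}(ii). The
group $W$ is given by explicit matrices over a number field embedded in
$\bQ_{p}$. Its invariant lattice $L$ is unique up to isomorphism
\cite[\S 1]{Gr}, so we may take the span of any non-zero orbit. Then
$\bZ_{p}[L]^{W}$ is computed degreewise by linear algebra. It is a summand of
$\bZ_{p}[L]$, so its reduction $H$ is a subalgebra of
$H^{*}(K(L,2);\bF_{p})$, and this determines the Steenrod operations.

For $p=2$, $H$ is the Dickson algebra, with $Sq^{1}c_{14}=c_{15}$ and
$Sq^{1}c_{8}=Sq^{1}c_{12}=0$. Its $Sq^{1}$-homology is
$\bF_{2}[c_{8},c_{12},c_{14}^{2}]$, which is concentrated in even degrees. So
the Bockstein spectral sequence collapses at the second page, and the claims
follow.

\medskip\noindent\emph{Step 2.} Let $A:=\prod_{i}K(\bZ,2a_{i})$. Lifts of the
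polynomial generators of Step 1 give a map $BG\to A_{p}$. Put
$C:=A\times_{A_{p}}BG$, so that $C$ is even and $C_{p}\simeq BG$. Consider the
Moore-Postnikov tower
$$
C\to\dotsb\to A^{j+1}\to A^{j}\to\dotsb\to A^{3}=A,
$$
in which $C\to A^{j}$ is $j$-connected. Here $A^{j+1}\to A^{j}$ is principal
with fiber $K(\sigma_{j},j)$, where $\sigma_{j}\cong H_{j+1}(A^{j},C)$ is a
finite $p$-group.

After tensoring with $\bZ_{p}$ and dividing by torsion, the map
$H_{*}(C)\to H_{*}(A)$ is an isomorphism, by the choice of the generators. It
factors through $H_{*}(A^{j})$, which has the same rank, so the same holds for
$H_{*}(C)\to H_{*}(A^{j})$. By Step 1, the $p$-torsion of $H_{j}(C)$ has order
at most $|H^{j}|$. The exact sequence of the pair $(A^{j},C)$ therefore gives
\begin{equation}\label{ebound}
|\sigma_{j}|\ \leq\ |\Tors H_{j+1}(A^{j})|\cdot|H^{j}|.
\end{equation}

\medskip\noindent\emph{Step 3.} Define a tree as follows. A vertex of level
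$j$ is \emph{any} tower $A^{j}\to\dotsb\to A^{3}=A$ of principal fibrations,
recorded by its groups and $k$-invariants, such that:
\begin{itemize}
\item the fibers are $K(\sigma_{i},i)$, for finite abelian $p$-groups
$\sigma_{i}$ satisfying \eqref{ebound}; and
\item $H^{*}(A^{j};\bF_{p})$ and $H$ are isomorphic over the Steenrod algebra
after dividing by the elements of degree $\geq j$.
\end{itemize}
Each level is finite and can be computed. By Step 2, the space $C$ gives an
infinite path.

Let $A^{\infty}$ be the limit of any infinite path. Its cohomology has the
same truncations as $H$. The sets of isomorphisms between these truncations
are finite and non-empty, so their inverse limit is non-empty, and
$H^{*}(A^{\infty};\bF_{p})\cong H$. By Fact \ref{funique},
$(A^{\infty})_{p}\simeq BG$. Also $P_{n}A^{\infty}\simeq P_{n}A^{j}$ for every
$j>n$.

We may assume $n\geq 2$. By K\"onig's lemma there is a $j>n$ such that every
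vertex of level $n+1$ with a descendant of level $j$ lies on an infinite path.
For this $j$, the spaces $P_{n}A^{j}$ at all the vertices of level $j$ have
equivalent $p$-completions. By Corollary \ref{csemi} this last property of $j$
is semi-decidable, so by searching over all $j>n$ in parallel we find some $j$
which has it. One vertex of that level comes from $C$. We may therefore take
$Y:=P_{n}A^{j}$ for any vertex of that level.
\end{proof}

\begin{lemma}\label{ladm}
For $n\geq D+2$, it is decidable whether an $n$-stage is admissible.
\end{lemma}

\begin{proof}
Let $Z:=\Omega B_{n}$. Since $X\to P_{n-1}X$ is $n$-connected, admissibility
implies that $H_{i}(Z)=0$ for $D<i\leq n$. This can be checked. If it holds, a
homology decomposition of $Z$ gives a simply-connected finite complex $X'$,
with no homology above degree $D$, and an $n$-connected map $X'\to Z$. We find
such a map by search, using a finite complex with an $(n+2)$-connected map to
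$Z$. Then $Z\simeq P_{n-1}X'$. By Lemma \ref{lfin}, the stage is admissible if
and only if $X'\simeq X$, which is decidable by \S\ref{sstd}(c).
\end{proof}

\begin{lemma}\label{lreal}
For $n\geq D+2$, it is semi-decidable whether an $n$-stage is realizable at
every prime.
\end{lemma}

\begin{proof}
Choose $p_{0}\geq n$ so that no prime larger than $p_{0}$ divides the order of
the torsion of $\pi_{3},\dotsc,\pi_{n}$.

Let $p>p_{0}$. The homotopy groups of $(B_{n})_{p}$ are free $\bZ_{p}$-modules
in even degrees. A product of spaces $K(\bZ_{p},2a)$ with $a\geq 2$ has no
odd-dimensional cohomology in degrees $\leq 2p+1$. So by induction all the
$k$-invariants of $(B_{n})_{p}$ vanish, and $(B_{n})_{p}\simeq E_{p}$. By
Lemma \ref{llarge} and Fact \ref{fclass}(i), $B_{n}$ is realizable at $p$ if
and only if some reflection group over $\bQ_{p}$ has degrees $\mathbf d$.

There are finitely many complex reflection groups with degrees $\mathbf d$,
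and they can be read off from the Shephard-Todd list. Each has order $M$, so
its character field lies in $\bQ(\zeta_{M})$. As $p\nmid M$, whether this
field embeds in $\bQ_{p}$ depends only on the class of $p$ in
$(\bZ/M)^{\times}$. By Dirichlet's theorem, each class contains primes larger
than $p_{0}$. So, by Fact \ref{fce}, realizability at all $p>p_{0}$ is a
finite computation.

For each of the finitely many $p\leq p_{0}$, list the products of simple
$p$-compact groups which have type $\mathbf d$. Proposition \ref{pmodel} gives
effective models for the $n$-th Postnikov sections of their classifying
spaces. Compare these with $B_{n}$, in parallel, by Corollary \ref{csemi}.
\end{proof}

We can now prove Theorem A:

\begin{thm}\label{talg}
There are algorithms which, given a simply-connected finite simplicial complex
$X$:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item decide whether a given stage is extendable;
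\item decide whether $X$ is a loop space, and if so compute a path in
$\cL(X)$;
\item compute, for each $n$, an $N$ such that an $n$-stage is extendable as
soon as it extends to an admissible $N$-stage.
\end{enumerate}
\end{thm}

\begin{proof}
If $X$ fails the test of \S\ref{stype}, it has no deloopings. Otherwise, a
stage is extendable if and only if one of its finitely many successors is, so
in (i) we may assume $n\geq D+2$. By Lemma \ref{ladm}, we can list the
admissible extensions of the stage of any given length. So non-extendability
is semi-decidable, by Proposition \ref{ptree}. Extendability is
semi-decidable, by Proposition \ref{plg} and Lemmas \ref{ladm} and
\ref{lreal}. Running the two procedures together proves (i).

For (ii), apply (i) to the empty stage, and then repeatedly choose the first
extendable successor. For (iii), increase $N$ until none of the finitely many
non-extendable $n$-stages has an admissible extension of length $N$.
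\end{proof}

\section{The fiber as an orbit space}
\label{corb}

From now on, $X$ is a non-contractible simply-connected finite complex which
is a loop space. Let $\bH$ be the algebraic group over $\bQ$ of graded
automorphisms of $\bQ[y_{1},\dotsc,y_{r}]$, where $|y_{i}|=2d_{i}$. The action
on indecomposables gives a splitting
\begin{equation}\label{esplit}
\bH=\bU\rtimes\prod_{j}\GL_{m_{j}},
\end{equation}
where $\bU$ is unipotent and the $m_{j}$ are the multiplicities of the
distinct entries of $\mathbf d$. Thus $\mu(X)=\max_{j}m_{j}$.

A Postnikov section of a delooping has many self-equivalences, by the
following theorem of Sullivan and Wilkerson:

\begin{fact}[{\cite[Thm.\ 10.3]{Su}, \cite{W1}}]\label{farith}
Let $Q$ be an even space with finitely many non-zero homotopy groups, with
$H^{*}(Q;\bQ)\cong\bQ[y_{1},\dotsc,y_{r}]$. Then the action of $\Aut(Q)$ on
rational cohomology has finite kernel, and its image is an arithmetic subgroup
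of $\bH(\bQ)$.
\end{fact}

In contrast, the delooping itself has very few:

\begin{prop}\label{prigid}
If $B$ is a delooping of $X$, then $\Aut(B)$ acts on $H^{*}(B;\bQ)$ through a
finite group.
\end{prop}

\begin{proof}
Let $\varphi\in\Aut(B)$ and $e:=M!$. Fix a prime $p$, and let $(W,L)$ be the
Weyl group of $B_{p}$. By Fact \ref{fdw}, $\varphi_{p}$ is covered by an
$\alpha\in\GL(L)$ which normalizes $W$. As $|W|=M$, the power $\alpha^{e}$
centralizes $W$.

Since no $d_{i}$ equals $1$, the module $L\otimes\bQ$ is a sum of pairwise
non-isomorphic non-trivial irreducible $W$-modules. An endomorphism of one of
these preserves the line $\operatorname{Im}(1-s)$, for a reflection $s$ acting
non-trivially on it. So it has an eigenvalue in $\bQ_{p}$, and is a scalar by
Schur's lemma. Hence $\alpha^{e}$ is diagonalizable over $\bQ_{p}$. So is its
action on each degree of $\bQ_{p}[L]^{W}\cong H^{*}(B;\bQ)\otimes\bQ_{p}$.

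Thus $\varphi^{e}$ acts on the lattice $V:=H^{\leq D+1}(B;\bZ)/\Tors$ by an
invertible integer matrix which is diagonalizable over \emph{every} $\bQ_{p}$.
All primes split completely in the splitting field of its characteristic
polynomial, so this field is $\bQ$. The eigenvalues are therefore $\pm 1$, and
$\varphi^{2e}$ acts trivially on $V$. A torsion subgroup of $\GL(V)$ is
finite, and $V$ generates $H^{*}(B;\bQ)$.
\end{proof}

\subsection{Borel reductions}
\label{sborel}

Let $R$ and $R'$ be equivalence relations on standard Borel spaces. A
\emph{Borel reduction} of $R$ to $R'$ is a Borel map $f$ such that
$x\,R\,y\Leftrightarrow f(x)\,R'\,f(y)$. The relations are \emph{bireducible}
if each reduces to the other. We write $R_{X}$ for the relation on $\cL(X)$ of
having homotopy equivalent limits.

An action of a group is \emph{profinite} if it is the limit of a sequence of
actions on finite sets.

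\begin{thm}\label{torb}
There are finitely many arithmetic subgroups $\Gamma_{1},\dotsc,\Gamma_{s}$ of
$\bH(\bQ)$, and profinite actions of $\Gamma_{i}$ on non-empty spaces $Z_{i}$,
such that:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item the orbits in $\coprod_{i}Z_{i}$ correspond bijectively to the homotopy
types of deloopings of $X$, and the orbit relation is bireducible with
$R_{X}$;
\item all stabilizers are finite;
\item two deloopings have equivalent $n$-th Postnikov sections for all $n$ if
and only if their orbits have the same closure.
\end{enumerate}
\end{thm}

\begin{proof}
Put $m:=D+2$. The sections $P_{m}B$ of deloopings of $X$ fall into finitely
many homotopy types, and these partition $\cL(X)$ into invariant clopen sets.
Fix one such type $Q$, and let $\cL_{Q}$ be the corresponding set.

A \emph{marking} of a space $B$ is a homotopy class of maps $B\to Q$ which
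induces an equivalence $P_{m}B\simeq Q$. Two marked spaces are equivalent if
there is a homotopy equivalence between them which respects the markings. For
$n\geq m$, let $S_{n}$ be the set of equivalence classes of marked connected
spaces $B_{n}$ with $\Omega B_{n}\simeq P_{n-1}X$. Each class is represented
by a tower of principal fibrations over $Q$ with fibers $K(\pi_{j},j)$,
$m<j\leq n$. These groups $\pi_{j}$ are finite, so $S_{n}$ is finite. Put
$S:=\lim_{n}S_{n}$.

We claim that $S$ is the set of equivalence classes of marked deloopings of
$X$. Given a point of $S$, choose representatives $B_{n}$ and marked
equivalences $P_{n}B_{n+1}\simeq B_{n}$. The limit is a marked delooping, by
Proposition \ref{ptree}, and it represents the point.

Now suppose that marked deloopings $B$ and $B'$ give the same point. Let
$I_{n}$ be the set of homotopy classes of maps $B\to P_{n}B'$ which respect
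the markings and induce an equivalence on $n$-th Postnikov sections. It is
non-empty by assumption. It is finite, because the lifts of a homotopy class
through $P_{j}B'\to P_{j-1}B'$ form at most one orbit of $H^{j}(B;\pi_{j})$,
and this group is finite for $j>m$. So $\lim_{n}I_{n}$ is non-empty. Since
$[B,B']\to\lim_{n}[B,P_{n}B']$ is onto, $B$ and $B'$ are equivalent as marked
spaces. This proves the claim.

The group $\Aut(Q)$ acts on each $S_{n}$, and so on $S$, by changing the
marking. By the claim, its orbits in $S$ are the homotopy types of deloopings
$B$ with $P_{m}B\simeq Q$, and the stabilizer of a marked $B$ is the image of
$\Aut(B)$. Its orbits in $S_{n}$ are homotopy types of $n$-th Postnikov
sections.

Let $N\subseteq\Aut(Q)$ be the finite kernel of Fact \ref{farith}, and put
$$
\Gamma:=\Aut(Q)/N,\qquad Z:=S/N=\lim_{n}S_{n}/N.
$$
The description of the orbits gives (iii) and the bijection in (i), while
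(ii) follows from Proposition \ref{prigid}.

Finally, choose a marking for each of the finitely many $m$-stages which are
equivalent to $Q$. This defines a continuous map $f:\cL_{Q}\to Z$. It is a
reduction, and its compact image meets every orbit. For a reduction in the
other direction, enumerate $\Gamma$, and move each point of $Z$ into the image
of $f$ by the first element which does so. Then apply a Borel section of $f$
over its image; this exists because $\cL_{Q}$ is compact and metrizable.
\end{proof}

\section{Comparing classification problems}
\label{ccomp}

An equivalence relation is \emph{smooth} if it is Borel reducible to equality
on $\bR$, that is, if it has a complete real-valued Borel invariant. A Borel
equivalence relation with countable classes is \emph{hyperfinite} if it is an
increasing union of Borel equivalence relations with finite classes. The basic
example is the relation $E_{0}$ of eventual equality on
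$\{0,1\}^{\mathbb N}$.

\begin{fact}[{\cite{DJK,JKL}}]\label{fhyp}
Among Borel equivalence relations with countable classes:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item a relation which is contained in, or Borel reducible to, a hyperfinite
one is hyperfinite;
\item a hyperfinite relation which is not smooth is bireducible with $E_{0}$;
\item every Borel action of a finitely generated virtually nilpotent group has
a hyperfinite orbit relation;
\item the orbit relation of a free action of a non-amenable group which
preserves a probability measure is not hyperfinite.
\end{enumerate}
\end{fact}

\subsection{Orbit closures}
\label{sclos}

Suppose that a countable group $\Delta$ acts profinitely, and let $C$ be the
closure of an infinite orbit. Then $C=\lim_{n}C_{n}$ for finite transitive
$\Delta$-sets $C_{n}$ of unbounded size. The uniform measures on the $C_{n}$
define an invariant probability measure on $C$ with no atoms. This measure is
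ergodic, since the conditional expectation of an invariant function on each
$C_{n}$ is constant.

\begin{fact}[{\cite[Thm.\ B]{Io}}]\label{fio}
In this situation, suppose that $\Delta$ has property (T) and acts freely on
$C$. Then every measurable cocycle from $\Delta\times C$ to a countable group
is cohomologous to one which factors through some $\Delta\times C_{n}$.
\end{fact}

\begin{lemma}\label{ltypes}
The arithmetic subgroups of $\bH(\bQ)$ are finite if and only if $\mathbf d$
is $(2)$ or $(2,3)$.
\end{lemma}

\begin{proof}
By \eqref{esplit}, they are finite if and only if all $m_{j}=1$ and $\bU$ is
trivial. This says that no $d_{i}$ is a sum of one or more of the other
entries, with repetitions allowed. The types $(2)$ and $(2,3)$ have this
property.

For the converse, note first that some $d_{i}$ equals $2$, as was shown by
Clark \cite{Cl}. Indeed, $\mathbf d$ is not empty, since $X$ is not
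contractible. Every Weyl group of a simple Lie group has a degree equal to
$2$. So if no $d_{i}$ were $2$, Fact \ref{fce} would make $\mathbf d$ a union
of copies of $(4,6,14)$, and also a union of copies of $(6,8)$, which is
impossible.

Hence $\mathbf d$ can have no second even entry, and at most one odd entry. If
$r=2$, the Weyl group at the prime $2$ has rank two, so it is the Weyl group
of a Lie group. The only one with an odd degree has degrees $(2,3)$.
\end{proof}

\begin{lemma}\label{lhom}
Let $\Gamma\subseteq\bH(\bQ)$ be arithmetic, and let $F\subseteq\Gamma$ be a
finite subgroup with normalizer $N(F)$. Suppose $n\geq 3$ and $n>\mu(X)$. Then
every homomorphism to $N(F)/F$ from a subgroup $\Delta$ of finite index in
$\SL_{n}(\bZ)$ has finite image.
\end{lemma}

\begin{proof}
We are free to replace $\Delta$ by subgroups of finite index. As $\Gamma$ is
virtually torsion-free, $N(F)/F$ has a subgroup of finite index which embeds
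in $\Gamma$. So we may assume that the target is $\bH(\bQ)$.

Every finite-dimensional representation of $\Delta$ over $\bQ$ agrees, on a
subgroup of finite index, with an algebraic representation of $\SL_{n}$
\cite[\S 16]{BMS}. Those of dimension less than $n$ are trivial. By
\eqref{esplit} we may therefore assume that the image lies in $\bU(\bQ)$. It
is then a finitely generated nilpotent group with finite abelianization, and
so it is finite.
\end{proof}

The following contains Theorem B:

\begin{thm}\label{tcomp}
Let $X$ and $Y$ be non-contractible simply-connected finite complexes which
are loop spaces.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item If $X$ has type $(2)$ or $(2,3)$, its deloopings are determined by their
Postnikov sections, and $R_{X}$ is smooth. Otherwise $R_{X}$ is not smooth,
and every delooping shares all its Postnikov sections with continuum many
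others.
\item If $\mu(X)=1$ and $R_{X}$ is not smooth, then $R_{X}$ is bireducible
with $E_{0}$.
\item If $R_{X}$ is Borel reducible to $R_{Y}$, then $\mu(X)\leq\mu(Y)$.
\end{enumerate}
\end{thm}

\begin{proof}
We replace $R_{X}$ and $R_{Y}$ by the orbit relations of Theorem \ref{torb}.

\medskip\noindent(i) For the types $(2)$ and $(2,3)$, the groups $\Gamma_{i}$
are finite, by Lemma \ref{ltypes}. So all orbits are closed. By Theorem
\ref{torb}(iii), the sequence of homotopy types of the Postnikov sections is
then a complete invariant, and it is continuous on $\cL(X)$.

For all other types the $\Gamma_{i}$ are infinite. The stabilizers are finite,
so every orbit is infinite. Let $C$ be the closure of any orbit. By
\S\ref{sclos}, an invariant Borel function on $C$ is constant on a set of full
measure, whereas each orbit is a null set. So there is no complete Borel
invariant. Also, $C$ has the cardinality of the continuum, so it contains
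continuum many orbits, and each of these is dense in $C$.

\medskip\noindent(ii) If $\mu(X)=1$, then by \eqref{esplit} each $\Gamma_{i}$
is commensurable with an arithmetic subgroup of $\bU$. So it is finitely
generated and virtually nilpotent. Now apply Fact \ref{fhyp}(iii) and (ii).

\medskip\noindent(iii) Let $f$ be a reduction, and suppose that
$n:=\mu(X)>\mu(Y)$. Let $\Gamma$ acting on $Z$ be one of the actions for $X$.
By \eqref{esplit}, $\Gamma$ contains a torsion-free subgroup $\Delta$ of
finite index in $\SL_{n}(\bZ)$. The stabilizers are finite, so $\Delta$ acts
freely. Let $C\subseteq Z$ be the closure of a $\Delta$-orbit, with the
measure of \S\ref{sclos}.

If $\mu(Y)=1$, the orbit relation for $Y$ is hyperfinite, as in (ii). By Fact
\ref{fhyp}(i), so is that of $\Delta$ on $C$. Since $n\geq 2$, the group
$\Delta$ is not amenable, and this contradicts Fact \ref{fhyp}(iv).

We may thus assume that $n\geq 3$, so that $\Delta$ has property (T). By
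ergodicity, after discarding an invariant null set, $f$ maps $C$ into a single
one of the spaces for $Y$. Let $\Lambda$ be the arithmetic group acting on
that space. It has only countably many finite subgroups. So, by ergodicity
again, we may assume that the stabilizer of $f(z)$ is conjugate to a fixed
finite subgroup $F$ for all $z$. Replacing $f(z)$ by its first suitable
translate, we may assume that the stabilizer equals $F$.

The group $N(F)/F$ acts freely on the set of points with stabilizer $F$. So
the equation
$$
f(\delta z)=\alpha(\delta,z)\,f(z)
$$
defines a measurable cocycle $\alpha:\Delta\times C\to N(F)/F$. By Fact
\ref{fio}, after translating the values of $f$ once more, we may assume that
$\alpha$ factors through some $\Delta\times C_{j}$.

Let $\Delta_{0}$ be the kernel of the action of $\Delta$ on $C_{j}$. For each
$c\in C_{j}$, the map $\alpha(-,c)$ is a homomorphism on $\Delta_{0}$. Its
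image is finite, by Lemma \ref{lhom} applied to $Y$. So there is a normal
subgroup $\Delta_{1}$ of finite index in $\Delta$ under which $f$ is invariant
almost everywhere. Since $\Delta$ is ergodic, $\Delta_{1}$ has only finitely
many ergodic components. Hence $f$ is constant on a set of positive measure.
But $f$ is a reduction, so each of its fibers lies in a single
$\Gamma$-orbit, and is a null set. This is a contradiction.
\end{proof}

\section{Examples}
\label{cex}

\subsection{Simple Lie groups}

Let $X$ be a simple simply-connected compact Lie group. Its type is the list
of degrees of its Weyl group, and these are distinct except for $\Spin(4n)$,
$n\geq 2$, where $2n$ occurs twice. So Theorem \ref{tcomp} divides the simple
groups into three classes:

\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item For $\SU(2)$ and $\SU(3)$, the loop structures are classified by the
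Postnikov sections of their classifying spaces.
\item For $\Spin(4n)$, $n\geq 2$, they cannot be classified in a Borel way
even by sequences up to eventual equality.
\item For all the remaining groups, the classification problem is bireducible
with $E_{0}$. For instance, it is equally hard for $\operatorname{Sp}(2)$ and
for $E_{8}$.
\end{enumerate}

\subsection{Products of three-spheres}

For $X=(S^{3})^{n}$, the groups $\Gamma_{i}$ are commensurable with
$\GL_{n}(\bZ)$, and $\mu(X)=n$. By Theorem \ref{tcomp}(iii), no two of these
classification problems are bireducible. Moreover, for any simply-connected
finite loop space $Y$, the problem for $(S^{3})^{n}$ fails to reduce to the
one for $Y$ once $n>\mu(Y)$. So there is no hardest case.

\subsection{The fundamental group}

Theorem A fails if no hypothesis is made on $\pi_{1}X$. An acyclic finite
complex is a loop space if and only if it is simply-connected, since a perfect
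abelian group is trivial. By Novikov's theorem on homology spheres
\cite[\S 10]{VKF}, no algorithm decides whether an acyclic finite complex is
simply-connected.

\begin{thebibliography}{AGMV}

\bibitem[AK]{AK}
S.~Adams \& A.S.~Kechris,
``Linear algebraic groups and countable Borel equivalence relations'',
\textit{J.\ AMS} \textbf{13} (2000), pp.~909-943.

\bibitem[AG]{AG}
K.K.S.~Andersen \& J.~Grodal,
``The classification of $2$-compact groups'',
\textit{J.\ AMS} \textbf{22} (2009), pp.~387-436.

\bibitem[AGMV]{AGMV}
K.K.S.~Andersen, J.~Grodal, J.M.~M\o ller, \& A.~Viruel,
``The classification of $p$-compact groups for $p$ odd'',
\textit{Ann.\ Math.\ (2)} \textbf{167} (2008), pp.~95-210.

\bibitem[BMS]{BMS}
H.~Bass, J.~Milnor, \& J.-P.~Serre,
``Solution of the congruence subgroup problem for $SL_{n}$ ($n\geq 3$) and
$Sp_{2n}$ ($n\geq 2$)'',
\textit{Publ.\ Math.\ IHES} \textbf{33} (1967), pp.~59-137.

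\bibitem[BPR]{BPR}
S.~Basu, R.~Pollack, \& M.-F.~Roy,
\textit{Algorithms in Real Algebraic Geometry},
2nd ed., Springer, Berlin, 2006.

\bibitem[Bl1]{Bl1}
D.~Blanc, ``Loop spaces and homotopy operations'', arXiv:math/9803055.

\bibitem[Bl2]{Bl2}
D.~Blanc, ``Comparing homotopy categories'', arXiv preprint, June 2006.

\bibitem[Bd]{Bd}
W.~Browder, ``Torsion in $H$-spaces'',
\textit{Ann.\ Math.\ (2)} \textbf{74} (1961), pp.~24-51.

\bibitem[Bn]{Bn}
E.H.~Brown, Jr., ``Finite computability of Postnikov complexes'',
\textit{Ann.\ Math.\ (2)} \textbf{65} (1957), pp.~1-20.

\bibitem[CK1]{CK1}
M.~\v{C}adek, M.~Kr\v{c}\'al, J.~Matou\v{s}ek, L.~Vok\v{r}\'inek, \&
U.~Wagner,
``Polynomial-time computation of homotopy groups and Postnikov systems in
fixed dimension'',
\textit{SIAM J.\ Comput.} \textbf{43} (2014), pp.~1728-1780.

\bibitem[CK2]{CK2}
M.~\v{C}adek, M.~Kr\v{c}\'al, J.~Matou\v{s}ek, L.~Vok\v{r}\'inek, \&
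U.~Wagner,
``Extendability of continuous maps is undecidable'',
\textit{Discrete Comput.\ Geom.} \textbf{51} (2014), pp.~24-66.

\bibitem[Cl]{Cl}
A.~Clark, ``On $\pi_{3}$ of finite dimensional $H$-spaces'',
\textit{Ann.\ Math.\ (2)} \textbf{78} (1963), pp.~193-196.

\bibitem[CE]{CE}
A.~Clark \& J.~Ewing,
``The realization of polynomial algebras as cohomology rings'',
\textit{Pacific J.\ Math.} \textbf{50} (1974), pp.~425-434.

\bibitem[DJK]{DJK}
R.~Dougherty, S.~Jackson, \& A.S.~Kechris,
``The structure of hyperfinite Borel equivalence relations'',
\textit{Trans.\ AMS} \textbf{341} (1994), pp.~193-225.

\bibitem[DW1]{DW1}
W.G.~Dwyer \& C.W.~Wilkerson,
``A new finite loop space at the prime two'',
\textit{J.\ AMS} \textbf{6} (1993), pp.~37-64.

\bibitem[DW2]{DW2}
W.G.~Dwyer \& C.W.~Wilkerson,
``Homotopy fixed-point methods for Lie groups and finite loop spaces'',
\textit{Ann.\ Math.\ (2)} \textbf{139} (1994), pp.~395-442.

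\bibitem[Gr]{Gr}
J.~Grodal,
``The classification of $p$-compact groups and homotopical group theory'',
\textit{Proc.\ ICM} (Hyderabad, 2010); arXiv:1003.4010.

\bibitem[Io]{Io}
A.~Ioana,
``Cocycle superrigidity for profinite actions of property (T) groups'',
\textit{Duke Math.\ J.} \textbf{157} (2011), pp.~337-367.

\bibitem[JKL]{JKL}
S.~Jackson, A.S.~Kechris, \& A.~Louveau,
``Countable Borel equivalence relations'',
\textit{J.\ Math.\ Logic} \textbf{2} (2002), pp.~1-80.

\bibitem[MM]{MM}
C.A.~McGibbon \& J.M.~M\o ller,
``On spaces with the same $n$-type for all $n$'',
\textit{Topology} \textbf{31} (1992), pp.~177-201.

\bibitem[Mo]{Mo}
J.M.~M\o ller, ``The normalizer of the Weyl group'',
\textit{Math.\ Ann.} \textbf{294} (1992), pp.~59-80.

\bibitem[NW]{NW}
A.~Nabutovsky \& S.~Weinberger,
``Algorithmic aspects of homeomorphism problems'',
\textit{Contemp.\ Math.} \textbf{231} (1999), pp.~245-250.

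\bibitem[Re]{Re}
D.L.~Rector, ``Loop structures on the homotopy type of $S^{3}$'',
in Springer \textit{Lec.\ Notes Math.} \textbf{249}, 1971, pp.~99-105.

\bibitem[RS]{RS}
J.~Rubio \& F.~Sergeraert, ``Constructive algebraic topology'',
\textit{Bull.\ Sci.\ Math.} \textbf{126} (2002), pp.~389-412.

\bibitem[Si]{Si}
M.~\v{S}imkov\'a, ``Are two finite $H$-spaces homotopy equivalent?'',
arXiv:2203.00895.

\bibitem[St]{St}
J.D.~Stasheff, ``Homotopy associativity of $H$-spaces, I, II'',
\textit{Trans.\ AMS} \textbf{108} (1963), pp.~275-312.

\bibitem[Su]{Su}
D.~Sullivan, ``Infinitesimal computations in topology'',
\textit{Publ.\ Math.\ IHES} \textbf{47} (1977), pp.~269-331.

\bibitem[Th]{Th}
S.~Thomas,
``The classification problem for torsion-free abelian groups of finite rank'',
\textit{J.\ AMS} \textbf{16} (2003), pp.~233-258.

\bibitem[VKF]{VKF}
I.A.~Volodin, V.E.~Kuznetsov, \& A.T.~Fomenko,
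``The problem of discriminating algorithmically the standard
three-dimensional sphere'',
\textit{Russian Math.\ Surveys} \textbf{29}:5 (1974), pp.~71-172.

\bibitem[W1]{W1}
C.W.~Wilkerson, ``Applications of minimal simplicial groups'',
\textit{Topology} \textbf{15} (1976), pp.~111-130.

\bibitem[W2]{W2}
C.W.~Wilkerson,
``Classification of spaces of the same $n$-type for all $n$'',
\textit{Proc.\ AMS} \textbf{60} (1976), pp.~279-285.

\bibitem[Za]{Za}
A.~Zabrodsky, ``Homotopy associativity and finite CW complexes'',
\textit{Topology} \textbf{9} (1970), pp.~121-128.

\end{thebibliography}
\end{document}
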